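\documentclass[10pt,twoside]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem} \setlist{noitemsep,topsep=2pt}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{fact}[definition]{Fact}

\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Sg}{\mathsf{S}}
\newcommand{\AH}{\mathrm{AH}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\res}{\!\restriction\!}
\newcommand{\cat}{{}^{\smallfrown}}

\title{\textbf{The exact strength of Ramsey ideals}}
\author{Claude}
\date{Autonomous unpublished manuscript}

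\begin{document}
\maketitle
\sloppy

\begin{abstract}
\noindent
Cano, Di Prisco and Uzc\'ategui-Aylwin proved that the Ramsey property of an ideal passes from pairs to all finite dimensions. We determine how far this goes. For uniform barriers $\B$ and $\CC$ with $\rk(\B)\geq 2$, every $\B$-Ramsey ideal is $\CC$-Ramsey if and only if $\rk(\CC)<\rk(\B)\cdot\omega$. For analytic ideals there is no bound: every analytic Ramsey ideal is Fr\'echet, and hence semiselective. In particular, there is no analytic Ramsey tall ideal, which answers a question of Hru\v{s}\'ak. We also show that coanalytic Nash-Williams ideals are Fr\'echet, that analytic h-FinBW ideals extend to $F_\sigma$ ideals, that a Nash-Williams ideal need not be Galvin, and that a Galvin ideal need not make all Borel sets Ramsey.

\smallskip
\noindent\textit{Key words and phrases:} Ramsey ideals, Nash-Williams ideals, barriers, tall ideals.

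\smallskip
\noindent\textit{2020 Mathematics Subject Classification:} 03E02, 03E05, 03E15, 05D10.
\end{abstract}

\section{Introduction}

Each partition theorem on $\omega$ defines a class of ideals, namely those for which a positive homogeneous set can be found inside every positive set. Ramsey's theorem for pairs gives the Ramsey ideals. Nash-Williams' theorem \cite{NW} gives the $\B$-Ramsey ideals, one class for each barrier $\B$, and the intersection of these classes is the class of Nash-Williams ideals. Galvin's lemma gives the Galvin ideals, and Ellentuck's theorem gives the semiselective ideals of Farah \cite{Farah}. This article is about the implications among these properties.

\medskip

Our starting point is the theorem of Cano, Di Prisco and Uzc\'ategui-Aylwin \cite[Theorem 3.13]{CDU} that a Ramsey ideal $\I$ satisfies $\I^+\longrightarrow(\I^+)^n_k$ for all finite $n$ and $k$. They also proved that the Ramsey property for a uniform barrier descends to barriers of smaller rank, and they separated Galvin ideals from both Ramsey and semiselective ideals. They left open whether the property can be lifted to any barrier of infinite rank, and whether any two uniform barriers of rank at least $2$ define different classes.

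\medskip

For definable ideals, these implications are tied to tallness. An analytic tall ideal cannot be selective (Mathias \cite{Mathias}), semiselective (Farah \cite{Farah}), or Galvin (\cite[Proposition 4.12]{CDU}, using \cite{GV}). On the other hand, a coanalytic Ramsey tall ideal was constructed in \cite{HMTU}. Hru\v{s}\'ak asked whether there is a Borel, or even analytic, Ramsey tall ideal (see \cite[Question 5.19]{Hr11} and \cite[Question 6.4]{Hr17}). Pelayo G\'omez \cite{PG} recently found necessary conditions on a Borel example, and recorded that even the Nash-Williams case was open.

\medskip

We settle both problems in ZFC. Section \ref{s:pre} fixes the notation, and the rest of the article is arranged as follows.

\medskip

In Section \ref{s:bar}, we prove that for uniform barriers $\B$ and $\CC$ with $\rk(\B)\geq2$,
\[
\text{every $\B$-Ramsey ideal is $\CC$-Ramsey}\iff \rk(\CC)<\rk(\B)\cdot\omega
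\]
(Theorem \ref{t:main}). The implication from right to left for $\B=[\omega]^2$ is the theorem of \cite{CDU}. Thus that theorem extends to every countable rank, and the range obtained is optimal at every rank, even for coanalytic tall ideals.

\medskip

In Section \ref{s:def}, we prove that every analytic Ramsey ideal is Fr\'echet (Theorem \ref{t:an}). So, for analytic ideals, the property for pairs implies all the properties above, and Hru\v{s}\'ak's question has a negative answer. The same method shows that analytic h-FinBW ideals extend to $F_\sigma$ ideals (Theorem \ref{t:fs}). We then prove that every coanalytic Nash-Williams ideal is Fr\'echet (Theorem \ref{t:co}). In particular, there is no coanalytic Galvin tall ideal, another problem left open in \cite{CDU}.

\medskip

In Section \ref{s:gal}, we construct a Nash-Williams ideal that is not Galvin, and a Galvin ideal $\I$ for which some Borel set is not $\I^+$-Ramsey.

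\section{Ideals and barriers}\label{s:pre}

This section gathers the definitions and known results used later. Our terminology follows \cite{CDU}, and our reference for descriptive set theory is \cite{Kechris}.

\subsection{Some combinatorial properties of ideals}

Ideals are proper ideals on $\omega$ containing the finite sets, and the members of $\I^+=\wp(\omega)\setminus\I$ are called positive. For $A\in\I^+$, we regard $\I\res A$ as an ideal on $\omega$ through the increasing enumeration of $A$. We write $s\sqsubset A$ if $s$ is a proper initial segment of $A$. We put $A/n=\{m\in A:m>n\}$ and $A/s=A/\max s$, with $A/\emptyset=A$. A set $Z$ \textit{splits} $Y$ if $Y\cap Z$ and $Y\setminus Z$ are both infinite. Ultrafilters may be principal. The set of nonprincipal ones is $\omega^*$, and $H^*=\{\UU\in\omega^*:H\in\UU\}$.

\begin{definition}
An ideal $\I$ is:
\begin{itemize}
\item \textit{tall} if every infinite set has an infinite subset in $\I$;
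\item \textit{Fr\'echet} if $\I\res A$ is not tall for any $A\in\I^+$;
\item $q^+$ if every partition of a positive set into finite pieces has a positive partial selector;
\item $p^-$ if, whenever $X_i\in\I$ for $i\in\omega$ and $\bigcup_iX_i$ is positive, some positive subset of $\bigcup_iX_i$ meets every $X_i$ in a finite set;
\item \textit{FinBW} if for every countable family of sets there is a positive set split by none of them, and \textit{h-FinBW} if all its positive restrictions are FinBW;
\item \textit{Ramsey} if every coloring $\pi:[A]^2\to2$ with $A\in\I^+$ has a positive homogeneous set;
\item \textit{Galvin} if, for each $\FF\subseteq[\omega]^{<\omega}$, every positive set has a positive subset $H$ that is \textit{homogeneous for $\FF$}: either $[H]^{<\omega}\cap\FF=\emptyset$, or every infinite subset of $H$ has an initial segment in $\FF$.
\end{itemize}
\end{definition}

The above form of FinBW is the usual one, written for sequences in $2^\omega$. We use $q^+$ through the following standard observation.

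\begin{fact}\label{f:q}
Let $\I$ be $q^+$, let $Y\in\I^+$, and suppose that $Y\subseteq^*U_m$ for all $m\in\omega$. Then there is a positive $H\subseteq Y$ with $H/m\subseteq U_m$ for all $m\in H$.
\end{fact}

\begin{proof}
Cut $\omega$ into consecutive finite intervals $J_k$ such that $Y\setminus U_m\subseteq J_0\cup\dots\cup J_{k+1}$ for $m\in J_k$. Take a positive subset of $Y$ meeting each interval at most once. Its part in the even intervals or its part in the odd intervals is positive, and is as required.
\end{proof}

\subsection{Barriers and continuous colorings}

A \textit{barrier} on an infinite set $M$ is a $\subseteq$-antichain $\B\subseteq[M]^{<\omega}$ containing an initial segment of every infinite subset of $M$. We write $\B\res N=\B\cap[N]^{<\omega}$ and $\B_{(n)}=\{t\subseteq M/n:\{n\}\cup t\in\B\}$. The initial segments of members of $\B$ form a well-founded tree $T(\B)$, and $\rk(\B)$ is the rank of its root. Thus $\rk(\{\emptyset\})=0$, and otherwise $\rk(\B)=\sup_{n\in M}(\rk(\B_{(n)})+1)$.

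The barrier $\{\emptyset\}$ is \textit{uniform}. A barrier of rank $\alpha>0$ is uniform if all the $\B_{(n)}$ are uniform and their ranks either all equal $\beta$, when $\alpha=\beta+1$, or increase to $\alpha$, when $\alpha$ is a limit. There are uniform barriers of all countable ranks, and restricting a uniform barrier to an infinite set preserves its rank (see \cite[Section II.3]{To05}).

A set $H$ is \textit{homogeneous} for a coloring of $\B$ if the coloring is constant on $\B\res H$. For a barrier $\B$ on $\omega$, an ideal $\I$ is \textit{$\B$-Ramsey} if every $\pi:\B\res A\to2$ with $A\in\I^+$ has a positive homogeneous set. It is \textit{Nash-Williams} if this holds for all $\B$.

\begin{proposition}[see \cite{FMRS, Farah, CDU}]\label{p:known}
The following hold for ideals on $\omega$.
\begin{itemize}
\item[(1)] Fr\'echet $\Rightarrow$ semiselective $\Rightarrow$ Galvin $\Rightarrow$ Nash-Williams $\Rightarrow$ Ramsey.
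\item[(2)] An ideal is Ramsey if and only if it is $q^+$ and h-FinBW. Every h-FinBW ideal is $p^-$.
\item[(3)] If $\B$ is uniform and $\rk(\B)\geq2$, then every $\B$-Ramsey ideal is Ramsey.
\item[(4)] Every Ramsey ideal is $[\omega]^n$-Ramsey for all $n$.
\end{itemize}
\end{proposition}

Items (3) and (4) are \cite[Proposition 4.35 and Theorem 3.13]{CDU}. Semiselectivity enters this article only through (1).

\medskip

Let $c:[A]^\omega\to2$ be continuous. An infinite $H\subseteq A$ is \textit{homogeneous} for $c$ if $c$ is constant on $[H]^\omega$. By Nash-Williams' theorem, continuous colorings and finite colorings of barriers have homogeneous sets inside every infinite subset of their base. For finite $s\subseteq A$, define $c_s(X)=c(s\cup X)$ for $X\in[A/s]^\omega$, and say that $s$ \textit{decides} $c$ if $c_s$ is constant. The sets that do not decide $c$ form a well-founded tree. So we may define $\rk(c)=0$ if $c$ is constant, and $\rk(c)=\sup_{n\in A}(\rk(c_{\{n\}})+1)$ otherwise.

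\begin{fact}\label{f:rk}
\leavevmode
\begin{itemize}
\item[(1)] Restricting $c$ to $[N]^\omega$, where $N\in[A]^\omega$, does not increase its rank.
\item[(2)] A coloring $\pi:\B\to2$ induces a continuous coloring of rank at most $\rk(\B)$ with the same infinite homogeneous sets.
\item[(3)] If $\B$ is a barrier on $N\subseteq A$ and no member of $\B$ decides $c$, then $\rk(\B)\leq\rk(c)$.
\end{itemize}
\end{fact}

\begin{proof}
In (2), give $X$ the color of its initial segment in $\B$. Each of the three inequalities follows by induction, passing to $c_{\{n\}}$ and $\B_{(n)}$.
\end{proof}

\section{An ideal version of Nash-Williams' theorem}\label{s:bar}

In this section, we determine all the implications among the $\B$-Ramsey properties for uniform barriers $\B$.

\subsection{Almost homogeneous sets for colorings of bounded rank}

Both directions of the classification pass through the following property. It is modeled on the almost homogeneous sets of \cite[Subsection 3.3]{CDU}.

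\begin{definition}
Let $\lambda$ be a countable limit ordinal. An ideal $\I$ is $\AH_\lambda$ if the following holds for every $A\in\I^+$. Given continuous colorings $c_k:[A_k]^\omega\to2$, $k\in\omega$, with $A_k$ cofinite in $A$ and $\rk(c_k)<\lambda$, there is a positive $H\subseteq A$ such that, for each $k$, some tail of $H$ is homogeneous for $c_k$.
\end{definition}

\begin{lemma}\label{l:AH}
Let $\lambda$ be a limit ordinal and let $\B$ be a uniform barrier on $\omega$ with $\rk(\B)\geq\lambda$. Then every $\B$-Ramsey ideal is $\AH_\lambda$.
\end{lemma}

\begin{proof}
Let $A$, $A_k$ and $c_k$ be as in the definition. For $n\in A$, put
\[
K_n=\{k\leq n: A/n\subseteq A_k\text{ and }\rk(c_k)+1<\rk(\B_{(n)})\}.
\]
By uniformity, each $k$ belongs to $K_n$ for all large $n$. Write $t^-=t\setminus\{\min t\}$. Call $\{n\}\cup t\in\B\res A$, with least element $n$, \textit{good} if for each $k\in K_n$ both $t$ and $t^-$ decide $c_k$, and they do so with the same value. Take a positive $H\subseteq A$ such that either all or none of the members of $\B\res H$ are good.

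\medskip

We claim that some member is good. Fix $n\in H$. By Nash-Williams' theorem, there is an infinite $N\subseteq H/n$ such that, for each $k\in K_n$, the set $N$ is homogeneous for $c_k$, and each of the statements ``$t$ decides $c_k$'' and ``$t^-$ decides $c_k$'' has constant truth value on $\mathcal D=\B_{(n)}\res N$. If the first is false, Fact \ref{f:rk}(3) gives $\rk(\mathcal D)\leq\rk(c_k)$. If the second is false, the same fact applied to each $\mathcal D_{(m)}$ gives $\rk(\mathcal D)\leq\rk(c_k)+1$. Both are impossible, since $\rk(\mathcal D)=\rk(\B_{(n)})$. The two decided values agree by the homogeneity of $N$. Hence $\{n\}\cup t$ is good for $t\in\mathcal D$.

\medskip

So all members of $\B\res H$ are good. Given $k$, take $n\in H$ with $k\in K_n$. Then $c_k(X)=c_k(X^-)$ for all $X\in[H/n]^\omega$. If $X,Y\in[H/n]^\omega$ and $s\sqsubset X$ decides $c_k$, it follows that
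\[
c_k(X)=c_k(s\cup Y/s)=c_k(Y/s)=c_k(Y).
\]
Thus $H/n$ is homogeneous for $c_k$.
\end{proof}

The proof of \cite[Theorem 3.13]{CDU} lowers the dimension by one at each step. With $\AH_\lambda$, one step removes $\lambda$ levels.

\begin{lemma}\label{l:up}
Let $\I$ be $q^+$ and $\AH_\lambda$, and let $A\in\I^+$. Then every continuous $c:[A]^\omega\to2$ with $\rk(c)<\lambda\cdot\omega$ has a positive homogeneous set.
\end{lemma}

\begin{proof}
We treat colorings of rank less than $\lambda\cdot j$, on all positive sets, by induction on $j\geq1$. The case $j=1$ is contained in $\AH_\lambda$. Suppose that $\lambda\leq\rk(c)<\lambda\cdot(j+1)$. Apply $\AH_\lambda$ to the countably many $c_s$ of rank less than $\lambda$. Only finitely many $s$ have a given maximum, so Fact \ref{f:q} then yields a positive $H\subseteq A$ such that $H/s$ is homogeneous for $c_s$ whenever $s\subseteq H$ and $\rk(c_s)<\lambda$.

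Let $d=c\res[H]^\omega$. We show by induction on $\gamma$ that, for finite $s\subseteq H$,
\[
\rk(c_s)<\lambda+\gamma\ \Longrightarrow\ \rk(d_s)\leq\gamma .
\]
If $\rk(c_s)<\lambda$, then $d_s$ is constant. Otherwise $\rk(c_s)=\lambda+\delta$ with $\delta<\gamma$. The inductive hypothesis gives $\rk(d_{s\cup\{n\}})\leq\delta$ for $n\in H/s$, so $\rk(d_s)\leq\delta+1\leq\gamma$.

Now $\rk(c)=\lambda+\delta$ for some $\delta<\lambda\cdot j$. Hence $\rk(d)\leq\delta+1<\lambda\cdot j$, and $d$ has a positive homogeneous set.
\end{proof}

In particular, an ideal is Nash-Williams if and only if it is $q^+$ and $\AH_\lambda$ for every countable limit $\lambda$. Consequently, positive restrictions of Nash-Williams ideals are Nash-Williams.

\subsection{Iterated limits along ultrafilters}

To refute $\AH_\lambda$, we need a supply of colorings of controlled rank. For sets $S_n\subseteq\omega^*$, put
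\[
\nabla_nS_n=\{\UU\in\omega^*:\{n:\UU\in S_n\}\in\UU\}.
\]
Let $\Sg_0=\{\emptyset,\omega^*\}$. For $0<\gamma<\omega_1$, let $\Sg_\gamma$ consist of the sets $\nabla_nS_n$ with all $S_n$ in $\Sg_{<\gamma}=\bigcup_{\delta<\gamma}\Sg_\delta$, and let $\Sg=\bigcup_{\gamma<\omega_1}\Sg_\gamma$. A map $\Phi:\omega^*\to2^J$, with $J$ countable, has \textit{class $\delta$} if $\{\UU:\Phi(\UU)(j)=1\}\in\Sg_\delta$ for all $j\in J$.

\begin{fact}\label{f:S}
The $\Sg_\gamma$ form an increasing sequence of algebras, and $\Sg$ is a $\sigma$-algebra closed under $\nabla$. Moreover, if $\Phi$ has class $\delta$, then:
\begin{itemize}
\item[(1)] preimages of $\mathbf\Sigma^0_\gamma$ sets under $\Phi$ belong to $\Sg_{\delta+\gamma}$;
\item[(2)] when $\Phi$ takes values in $\wp(\omega)$, the set $\{\UU:\Phi(\UU)\in\UU\}$ belongs to $\Sg_{\delta+1}$.
\end{itemize}
\end{fact}

\begin{proof}
The operation $\nabla$ commutes with Boolean operations, and $\bigcup_nS_n=\nabla_n(S_0\cup\dots\cup S_n)$. This gives the first assertion, and (1) follows by induction on $\gamma$. The set in (2) is $\nabla_n\{\UU:n\in\Phi(\UU)\}$.
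\end{proof}

\begin{lemma}\label{l:rigid}
Let $\I$ be $\AH_\lambda$. For any countably many sets in $\Sg_{<\lambda}$, there is $H\in\I^+$ such that each of them either contains $H^*$ or is disjoint from $H^*$.
\end{lemma}

\begin{proof}
We assign to each $S\in\Sg_\gamma$ a continuous $c^S:[\omega]^\omega\to2$ of rank at most $\gamma$ with this property: if $c^S$ has constant value $i$ on $[H]^\omega$, then the characteristic function of $S$ has constant value $i$ on $H^*$. For $\gamma=0$, use a constant. For $S=\nabla_nS_n$, put
\[
c^S(X)=c^{S_n}(X\setminus\{n\}),\qquad\text{where }n=\min X.
\]
The rank bound follows from Fact \ref{f:rk}(1). If $c^S$ has value $i$ on $[H]^\omega$ and $n\in H$, then $c^{S_n}$ has value $i$ on $[H/n]^\omega$. So the characteristic function of $S_n$ has value $i$ on $(H/n)^*=H^*$. As this holds for all $n\in H$, the same is true of $S$.

Now apply $\AH_\lambda$, with $A=\omega$, to the colorings assigned to the given sets.
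\end{proof}

\subsection{A $\B$-Ramsey tall ideal of least strength}

Greb\'ik and Uzc\'ategui \cite[Corollary 3.8]{GU} showed that homogeneous sets for a fixed barrier can be selected in a Borel way. We need a bound on the Borel class. Bounds of this kind go back to Clote's effective analysis \cite{Clote}, and we include a direct proof. A family of sets is \textit{centered} if all its finite intersections are infinite.

\begin{lemma}\label{l:sel}
Let $\B$ be a barrier on $\omega$ of rank $\alpha$. For some $\gamma<\alpha+\omega$, there is a $\mathbf\Sigma^0_\gamma$-measurable map $F:[\omega]^\omega\times2^\B\to[\omega]^\omega$ such that $F(A,\pi)$ is a subset of $A$ homogeneous for $\pi$.
\end{lemma}

\begin{proof}
Let $T=T(\B)$. If $s\in T\setminus\B$, then $s\cup\{n\}\in T$ for all $n\in\omega/s$. We extend $\pi$ to $T$ by recursion on the rank of the nodes. Once the immediate successors of $s$ are colored, put
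\[
E(s,i)=\{n\in\omega/s:\pi(s\cup\{n\})=i\}.
\]
Throughout, we keep centered the family consisting of $A$ and the sets $E(s,\pi(s))$ defined so far.

At stage $\beta\geq1$, list the nodes of rank $\beta$ in a fixed order of type at most $\omega$. The assignments of colors to these nodes that keep the family centered form a closed set. It is nonempty, because a centered family extends to a nonprincipal ultrafilter. For the same reason, a finite partial assignment extends to a member of this set exactly when it keeps the family centered. Choose the lexicographically least member. By the preceding remark, it is obtained from $A$ and the earlier colors by a Borel map of finite class. By induction, the colors assigned at all stages up to $\beta$ form a function of $(A,\pi)$ of Borel class less than $\beta+\omega$. (At a limit $\beta$, the earlier colors form a $\mathbf\Sigma^0_\beta$-measurable function.)

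Finally, let $F(A,\pi)=\{h_0<h_1<\cdots\}$, where $h_j$ is the least element of $A$ above the previous ones that belongs to $E(s,\pi(s))$ for every $s\in T\setminus\B$ contained in $\{h_0,\dots,h_{j-1}\}$. Every node of $T$ contained in $F(A,\pi)$ has color $\pi(\emptyset)$. This last step also adds only finitely many Borel levels.
\end{proof}

Our examples use the tree construction of \cite[Example 2.2]{Farah} and \cite{HMTU}, which also appears in \cite[Section 4]{CDU}. Fix an enumeration of $2^{<\omega}$. Through the increasing enumeration of an infinite set $A$, it gives a bijection $\sigma\mapsto A\langle\sigma\rangle$ from $2^{<\omega}$ onto $A$. For $x\in2^\omega$, put
\[
\psi(A,x)=\{A\langle x\res k\rangle:k\in\omega\},\qquad \eta(A)=\{A\langle0^k\cat1\rangle:k\in\omega\}.
\]
The sets $\psi(A,x)$ are almost disjoint from each other and from $\eta(A)$.

Let $D\subseteq2^\omega$ be infinite, and let $F:[\omega]^\omega\times D\to[\omega]^\omega$ satisfy $F(A,x)\subseteq A$. Assume that
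\begin{equation}\label{e:split}
\text{for every $Z\subseteq\omega$ there is $x\in D$ such that $Z$ splits no $F(A,x)$.}
\end{equation}
Define $A_u$ for $u\in D^{<\omega}$ by $A_\emptyset=\omega$ and $A_{u\cat x}=F(\psi(A_u,x),x)$, and put
\[
\I_F=\{X\subseteq\omega:(\forall u\in D^{<\omega})(A_u\not\subseteq^*X)\}.
\]
We call $A_u$ a \textit{node of level $|u|$}. Nodes with different indices of the same length are almost disjoint.

\begin{fact}\label{f:tree}
$\I_F$ is a tall ideal. It contains every set that, for some $n$, is almost disjoint from all nodes of level $n$.
\end{fact}

\begin{proof}
If $A_u\subseteq^*Y\cup Z$, then by \eqref{e:split} some $A_{u\cat x}$ is almost contained in $Y$ or in $Z$. So $\I_F$ is an ideal. A positive set has infinite intersection with some node of each level, which gives the second assertion. In particular $\eta(A_u)\in\I_F$ for all $u$, so $\I_F$ is tall.
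\end{proof}

The key point is that a node can be recovered from any nonprincipal ultrafilter containing it. Suppose that $D=2^\omega$. Define $\Phi_n:\omega^*\to[\omega]^\omega$ and $x_n:\omega^*\to2^\omega$ by $\Phi_0(\UU)=\omega$ and
\begin{equation}\label{e:dec}
\begin{gathered}
x_n(\UU)(k)=1\iff\{\Phi_n(\UU)\langle\sigma\rangle:|\sigma|>k,\ \sigma(k)=1\}\in\UU,\\
\Phi_{n+1}(\UU)=F\bigl(\psi(\Phi_n(\UU),x_n(\UU)),\,x_n(\UU)\bigr).
\end{gathered}
\end{equation}
If $\psi(\Phi_n(\UU),x)\in\UU$, then $x_n(\UU)=x$. By induction on $|u|$, we obtain
\begin{equation}\label{e:rec}
A_u\in\UU\ \Longrightarrow\ \Phi_{|u|}(\UU)=A_u .
\end{equation}

\begin{proposition}\label{p:ex}
For every barrier $\B$ on $\omega$ of rank $\alpha\geq2$, there is a coanalytic $\B$-Ramsey tall ideal that is not $\AH_{\alpha\cdot\omega}$.
\end{proposition}

\begin{proof}
Identify $2^\B$ with $D=2^\omega$, and take $F$ and $\gamma$ from Lemma \ref{l:sel}. Condition \eqref{e:split} is witnessed by coloring $s\in\B$ according to whether $\min s\in Z$. The map $u\mapsto A_u$ is Borel on each $(2^\omega)^n$, so the tall ideal $\I_F$ is coanalytic. If $A_u\subseteq^*X$ and $x\in2^\B$ extends a given coloring of $\B\res X$, then $X\cap A_{u\cat x}$ is positive and homogeneous. So $\I_F$ is $\B$-Ramsey.

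The limit ordinal $\lambda=\alpha\cdot\omega$ is closed under addition, and $\gamma<\lambda$. Suppose that $\Phi_n$ has class $\delta$. By Fact \ref{f:S}, $x_n$ has class $\delta+2$, the map $\UU\mapsto\psi(\Phi_n(\UU),x_n(\UU))$ has class $\delta+3$, and $\Phi_{n+1}$ has class $\delta+3+\gamma$. Hence every $\Phi_n$ has class less than $\lambda$.

If $\I_F$ were $\AH_\lambda$, Lemma \ref{l:rigid} would give a positive $H$ such that every $\Phi_n$ is constant on $H^*$. But $A_u\subseteq^*H$ for some $u$, and by \eqref{e:rec} the map $\Phi_{|u|+1}$ takes all the values $A_{u\cat x}$ on $H^*$. This is a contradiction.
\end{proof}

\begin{theorem}\label{t:main}
Let $\B$ and $\CC$ be uniform barriers on $\omega$ with $\rk(\B)\geq2$. The following are equivalent:
\begin{itemize}
\item[(a)] Every $\B$-Ramsey ideal is $\CC$-Ramsey.
\item[(b)] Every coanalytic $\B$-Ramsey tall ideal is $\CC$-Ramsey.
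\item[(c)] $\rk(\CC)<\rk(\B)\cdot\omega$.
\end{itemize}
Moreover, (c) implies (a) even when $\CC$ is not uniform.
\end{theorem}

\begin{proof}
Let $\alpha=\rk(\B)$. Clearly (a) implies (b).

\medskip

$[\text{(b)}\Longrightarrow\text{(c)}]$. If $\rk(\CC)\geq\alpha\cdot\omega$, then by Lemma \ref{l:AH} the ideal of Proposition \ref{p:ex} is not $\CC$-Ramsey.

\medskip

$[\text{(c)}\Longrightarrow\text{(a)}]$. A $\B$-Ramsey ideal $\I$ is Ramsey, and so it is $q^+$. If $\alpha$ is finite, the members of $\CC$ have bounded size and Proposition \ref{p:known}(4) applies. Otherwise, let $\lambda$ be the largest limit ordinal with $\lambda\leq\alpha$, so that $\lambda\cdot\omega=\alpha\cdot\omega$. Then $\I$ is $\AH_\lambda$ by Lemma \ref{l:AH}, and it is $\CC$-Ramsey by Lemma \ref{l:up} and Fact \ref{f:rk}.
\end{proof}

Thus two uniform barriers of rank at least $2$ define the same class of ideals exactly when their ranks lie in the same interval $[\omega^\xi,\omega^{\xi+1})$, and these classes strictly decrease with $\xi<\omega_1$. This answers Questions 4.36--4.39 and 4.47 of \cite{CDU} affirmatively. For instance, some coanalytic Ramsey tall ideal is not Ramsey for the Schreier barrier. That ideal fails $\AH_\omega$ already at $A=\omega$, so Question 3.17 of \cite{CDU} has a negative answer.

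\section{Definable Ramsey ideals}\label{s:def}

In this section, we show that the hierarchy of Theorem \ref{t:main} collapses for analytic ideals, and that for coanalytic ideals its intersection is the class of Fr\'echet ideals.

\subsection{Accessible ultrafilters}

Both results are proved by finding an ultrafilter of the following kind.

\begin{definition}
An ultrafilter $\UU$ is \textit{$\I$-accessible} if every countable subfamily of $\UU$ has a pseudo-intersection in $\I^+$.
\end{definition}

The pseudo-intersection need not belong to $\UU$. An accessible ultrafilter is necessarily nonprincipal. The link with tallness comes from Louveau's theorem (see also \cite[Chapter 7]{To10}).

\begin{proposition}[\cite{Louveau}]\label{p:lou}
Let $\UU\in\omega^*$ and let $\X\subseteq[\omega]^\omega$ be analytic or coanalytic. There are sets $U_s\in\UU$, for $s\in[\omega]^{<\omega}$, such that the family
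\[
\{X\in[\omega]^\omega:(\forall s\sqsubset X)(\min(X/s)\in U_s)\}
\]
is either contained in $\X$ or disjoint from $\X$.
\end{proposition}

\begin{lemma}\label{l:tall}
Let $\I$ be an analytic or coanalytic $q^+$ ideal. If there is an $\I$-accessible ultrafilter, then $\I$ is not tall.
\end{lemma}

\begin{proof}
Apply Proposition \ref{p:lou} to this ultrafilter and $\X=\I^+$. By accessibility and Fact \ref{f:q}, there is a positive $H$ with $H/s\subseteq U_s$ for all finite $s\subseteq H$. Every infinite subset of $H$ belongs to the displayed family. Since $H$ is positive, $[H]^\omega\subseteq\I^+$.
\end{proof}

\subsection{Analytic ideals}

We will use twice the device of playing two runs of a game at once, familiar from the P-point game of Galvin and McKenzie.

\begin{lemma}\label{l:two}
Let $Y\subseteq\omega$. Suppose that a set $B(\bar a)$ with $Y\subseteq^*B(\bar a)$ is assigned to each finite sequence $\bar a$ of finite sets. Call a sequence of finite sets \textit{legal} if $a_n\subseteq B(a_0,\dots,a_{n-1})$ for each of its terms $a_n$. Then $Y$ is almost covered by the terms of two infinite legal sequences.
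\end{lemma}

\begin{proof}
We choose $b_0,b_1,\dots$ so that the even terms and the odd terms form legal sequences. Let $C_j$ be the value of $B$ at the sequence of those $b_i$ with $i<j$ and $i\equiv j\pmod 2$. Both $C_j$ and $C_{j+1}$ are known before $b_j$ is chosen, so we may take the finite set
\[
b_j=\{y\in Y\cap C_j: y\leq j\text{ or }y\notin C_{j+1}\}.
\]
If $y\in Y\cap C_0$ belonged to no $b_j$, then it would belong to every $C_j$, and hence to $b_y$. So the $b_j$ cover $Y\cap C_0$.
\end{proof}

Only the values of $B$ at legal sequences matter in this lemma. The next proof uses an unfolded form of the cut-and-choose games for ideals considered in \cite{Hr11,HMTU}.

\begin{proposition}\label{p:an}
If $\I$ is analytic, FinBW and $p^-$, then there is an $\I$-accessible ultrafilter.
\end{proposition}

\begin{proof}
Let $W\subseteq2^\omega$ be the set of sequences with infinitely many ones. It is homeomorphic to $\omega^\omega$, so there is a continuous surjection $f:W\to\I$. Consider the following game, where $B_{-1}=\omega$. In round $n$, Player I plays a bit $w(n)$ and a partition of $B_{n-1}$ into finitely many nonempty pieces. Player II chooses one piece $B_n$ and a finite, possibly empty, set $a_n\subseteq B_n$. Player I wins if
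\[
w\in W\quad\text{and}\quad\textstyle\bigcup_na_n\subseteq f(w).
\]
The payoff is a $G_\delta$ set of runs when the set of moves is discrete. Hence the game is determined, by Borel determinacy for arbitrary sets of moves \cite[Theorem 20.5]{Kechris}.

\medskip

\textit{Claim 1.} Player I has no winning strategy.

\medskip

Suppose that he has one. Player II has countably many options at each move, so only countably many pieces occur in positions consistent with the strategy. By FinBW, some $Y\in\I^+$ is split by none of them. Let II always choose the piece that almost contains $Y$. Then $B_n$ is a function of $a_0,\dots,a_{n-1}$. By Lemma \ref{l:two}, $Y$ is almost covered by the sets $\bigcup_na_n$ of two runs following the strategy. Both sets belong to $\I$, a contradiction.

\medskip

So II has a winning strategy $\tau$. Assume, toward a contradiction, that no ultrafilter is $\I$-accessible. For $n\in\omega$, $u\in2^n$ and $t\in\omega^n$, we construct a position $p_{u,t}$ of $n$ rounds, consistent with $\tau$, in which I has played the bits $u$. Denote the last move of II by $(B_{u,t},a_{u,t})$, with $B_{\emptyset,\emptyset}=\omega$ and $a_{\emptyset,\emptyset}=\emptyset$. We require that $p_{u\cat e,t\cat i}$ extend $p_{u,t}$ and that, for each $e\in2$,
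\begin{equation}\label{e:fan}
\text{the sets }\textstyle\bigcup_{j\geq i}B_{u\cat e,t\cat j}\ \ (i\in\omega)\text{ have no positive pseudo-intersection.}
\end{equation}

Given $p_{u,t}$ and $e$, let $\mathcal E$ be the family of all pieces that $\tau$ chooses when I continues with the bit $e$ and some partition. Finitely many sets, none of which contains a member of $\mathcal E$, cannot cover $\omega$, since I could play a partition of $B_{u,t}$ refining such a cover. Therefore there is an ultrafilter $\UU$ each of whose members contains a member of $\mathcal E$. As $\UU$ is not accessible, it contains a decreasing sequence $(U_i)$ with no positive pseudo-intersection. For each $i$, let I play $e$ and a partition to which $\tau$ responds with a piece contained in $U_i$. This defines $p_{u\cat e,t\cat i}$, and \eqref{e:fan} holds.

For a tree $T\subseteq\omega^{<\omega}$, a node $t\in T$ and $u\in2^{|t|}$, put
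\[
X^T_{u,t}=\bigcup\{a_{v,r}: t\subseteq r\in T,\ u\subseteq v\in2^{|r|}\}\subseteq B_{u,t}.
\]

\textit{Claim 2.} If $T$ is well-founded, then every $X^T_{u,t}$ belongs to $\I$.

\medskip

We argue by induction on the rank of $t$ in $T$. The set $X^T_{u,t}$ is the union of the finite set $a_{u,t}$ and the two sets
\[
Z_e=\bigcup\{X^T_{u\cat e,t\cat j}:t\cat j\in T\},\qquad e\in2 .
\]
Each term of this union belongs to $\I$ by the inductive hypothesis. If $Z_e$ were positive, then by $p^-$ some positive subset of $Z_e$ would meet each term in a finite set. That subset would contradict \eqref{e:fan}. This proves the claim.

\medskip

It follows that a nonempty tree $T\subseteq\omega^{<\omega}$ is well-founded if and only if
\begin{equation}\label{e:wf}
(\exists w\in W)(\forall t\in T)\ \ a_{w\restriction|t|,\,t}\subseteq f(w).
\end{equation}
Indeed, if $T$ is well-founded, take $w$ with $f(w)=X^T_{\emptyset,\emptyset}$. Conversely, if $w$ is as in \eqref{e:wf} and $z$ is a branch of $T$, then the positions $p_{w\restriction n,z\restriction n}$ form a run that follows $\tau$ and is won by I, which is impossible.

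Condition \eqref{e:wf} is analytic in $T$, while the set of well-founded trees is not analytic \cite[Theorem 27.1]{Kechris}. This contradiction completes the proof.
\end{proof}

\begin{theorem}\label{t:an}
For an analytic ideal $\I$ on $\omega$, the following are equivalent:
\begin{itemize}
\item[(a)] $\I$ is Ramsey.
\item[(b)] $\I$ is Nash-Williams.
\item[(c)] $\I$ is Galvin.
\item[(d)] $\I$ is semiselective.
\item[(e)] $\I$ is Fr\'echet.
\end{itemize}
In particular, there is no analytic Ramsey tall ideal.
\end{theorem}

\begin{proof}
By Proposition \ref{p:known}(1), it suffices to prove that (a) implies (e). For $A\in\I^+$, the ideal $\I\res A$ is analytic and Ramsey, hence FinBW, $p^-$ and $q^+$. By Proposition \ref{p:an} and Lemma \ref{l:tall}, it is not tall.
\end{proof}

Proposition \ref{p:an} also bears on a second problem of Hru\v{s}\'ak, that of extending ideals to $F_\sigma$ ideals (see \cite{Hr11,Hr17}). Kwela \cite{Kwela} found a Borel FinBW ideal with no such extension, so the hypothesis $p^-$ below cannot be omitted.

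\begin{theorem}\label{t:fs}
Every analytic ideal that is FinBW and $p^-$ is contained in an $F_\sigma$ ideal. In particular, this holds for every analytic h-FinBW ideal.
\end{theorem}

\begin{proof}
Let $\I$ be such an ideal, let $\UU$ be $\I$-accessible, and let $f:\omega^\omega\to\I$ be a continuous surjection. Call a subfamily of $\wp(\omega)$ \textit{small} if it is covered by countably many closed hereditary families disjoint from $\UU$. It suffices to show that $\I$ is small. Indeed, by compactness, the finite unions of members of the covering families then form an $F_\sigma$ ideal, which is proper because it is disjoint from $\UU$.

Let $N_s$ be the basic open set determined by $s\in\omega^{<\omega}$. Let $C$ be the complement of the union of those $N_s$ for which $f[N_s]$ is small. If $C=\emptyset$ we are done, so suppose otherwise.

Whenever $N_s$ meets $C$, the family $f[N_s\cap C]$ is not small. It is contained in the closed hereditary family of all sets each of whose finite subsets is contained in a member of $f[N_s\cap C]$. So the latter family has a member $U_s\in\UU$. By continuity, for each finite $a\subseteq U_s$ we can choose a proper extension $s*a$ of $s$ such that $N_{s*a}$ meets $C$ and $a\subseteq f(x)$ for all $x\in N_{s*a}$.

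Let $Y$ be a positive pseudo-intersection of the sets $U_s$. Put $s_0=\emptyset$, $s_{n+1}=s_n*a_n$, and $B(a_0,\dots,a_{n-1})=U_{s_n}$. The union of an infinite legal sequence is contained in $f(\bigcup_ns_n)\in\I$. Lemma \ref{l:two} now gives $Y\in\I$, a contradiction.
\end{proof}

In terms of the Kat\v{e}tov order (see \cite[Proposition 3.7]{CDU}), every analytic ideal $\I$ therefore extends to an $F_\sigma$ ideal or satisfies $\mathbf{conv}\leq_K\I\res A$ for some $A\in\I^+$.

\subsection{Coanalytic ideals}

By Proposition \ref{p:ex}, no single barrier forces a coanalytic ideal to be Fr\'echet. We show that all barriers together do.

\begin{proposition}\label{p:co}
If $\I$ is coanalytic and Nash-Williams, then there is an $\I$-accessible ultrafilter.
\end{proposition}

\begin{proof}
Suppose that there is none. Fix a continuous surjection $f:\omega^\omega\to\I^+$. Let $P$ be the countable set of pairs $p=(a_p,t_p)$ such that:
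\begin{itemize}
\item $a_p$ is a nonempty finite subset of $\omega$;
\item $t_p\in\omega^{<\omega}$ has length and entries at most $\max a_p$;
\item $a_p\sqsubset f(x)$ for some $x$ extending $t_p$.
\end{itemize}
Write $p\lhd q$ if $a_p\sqsubset a_q$ and $t_p\subsetneq t_q$. By continuity of $f$, the positive sets are exactly the unions $\bigcup_na_{p_n}$ along infinite chains $p_0\lhd p_1\lhd\cdots$.

For $p\in R\subseteq P$, let
\[
\K(p,R)=\{U\subseteq\omega:\text{there is no $q\in R$ with $p\lhd q$ and $a_q\setminus a_p\subseteq U$}\}.
\]
This family grows as $R$ shrinks. A tuple $\bar p=(p_0,\dots,p_k)$ of elements of $R$, with repetitions allowed, is \textit{$R$-covering} if there are sets $U_i\in\K(p_i,R)$ with $U_0\cup\dots\cup U_k=\omega$.

\medskip

\textit{Claim 1.} For every nonempty $R\subseteq P$ there is an $R$-covering tuple.

\medskip

Otherwise, some ultrafilter $\UU$ is disjoint from $\K(p,R)$ for all $p\in R$. Given a decreasing sequence $(U_n)$ in $\UU$, we can then choose $p_0\lhd p_1\lhd\cdots$ in $R$ with $a_{p_{n+1}}\setminus a_{p_n}\subseteq U_n$. The union $\bigcup_na_{p_n}$ is a positive pseudo-intersection of $(U_n)$. So $\UU$ is accessible, contrary to our assumption.

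\medskip

For fixed $\bar p$, the relation ``$(U_0,\dots,U_k)$ witnesses that $\bar p$ is $R$-covering'' is compact. By taking the lexicographically least witness, we obtain witnesses $U_i(\bar p,R)$ that are Borel functions of $R$. Put $U_i(\bar p,R)=\emptyset$ when $\bar p$ is not $R$-covering. For $\UU\in\omega^*$, let $R_0(\UU)=P$, take intersections at limit stages, and let
\[
R_{\gamma+1}(\UU)=R_\gamma(\UU)\setminus\{p_i:\bar p\in P^{<\omega},\ i<|\bar p|,\ U_i(\bar p,R_\gamma(\UU))\in\UU\}.
\]
By Claim 1, this sequence strictly decreases until it becomes empty. Let $\rho_\UU(p)$ be the ordinal $\gamma$ with $p\in R_\gamma(\UU)\setminus R_{\gamma+1}(\UU)$. By Fact \ref{f:S} and induction on $\gamma<\omega_1$, all the sets
\begin{equation}\label{e:sets}
\{\UU:p\in R_\gamma(\UU)\}\quad\text{and}\quad\{\UU:U_i(\bar p,R_\gamma(\UU))\in\UU\}
\end{equation}
belong to $\Sg$.

\medskip

\textit{Claim 2.} There is $\theta<\omega_1$ such that $R_\theta(\UU)=\emptyset$ for all $\UU\in\omega^*$.

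\medskip

Let $\mathcal Q$ be the set of total preorders $\preceq$ on $P$ such that, for every $r\in P$, every $\{q:r\preceq q\}$-covering tuple has an entry $p_i\preceq r$. This set is Borel, and it contains the preorder induced by each $\rho_\UU$.

Every member of $\mathcal Q$ is well-founded. Indeed, suppose that $(r_n)$ is strictly decreasing. Let $R=\{q:(\exists n)(r_n\preceq q)\}$, and take an $R$-covering tuple $\bar p$. Some $r_n$ lies strictly below all the entries of $\bar p$. The set $\{q:r_n\preceq q\}$ contains these entries and is a subset of $R$, so $\bar p$ is covering for it too. This contradicts the definition of $\mathcal Q$.

By the boundedness theorem \cite[Section 31.A]{Kechris}, the lengths of the preorders in $\mathcal Q$ have a countable bound. Since each $\rho_\UU$ maps $P$ onto an ordinal, the claim follows.

\medskip

By Lemmas \ref{l:AH} and \ref{l:rigid}, there is $H\in\I^+$ such that each set in \eqref{e:sets} with $\gamma\leq\theta$ either contains $H^*$ or is disjoint from it. Thus $R_\gamma=R_\gamma(\UU)$ and $\rho=\rho_\UU$ do not depend on $\UU\in H^*$. Moreover, for each $p$, a set $V_p\in\K(p,R_{\rho(p)})$ that causes the removal of $p$ for one $\UU\in H^*$ belongs to every $\UU\in H^*$. This means that $H\subseteq^*V_p$.

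Only finitely many $p\in P$ have a given value of $\max a_p$. By Fact \ref{f:q}, there is a positive $Y\subseteq H$ with $Y/a_p\subseteq V_p$ whenever $\max a_p\in Y$. Write $Y=\bigcup_na_{p_n}$ with $p_0\lhd p_1\lhd\cdots$. Then $a_{p_{n+1}}\setminus a_{p_n}\subseteq V_{p_n}$, so $p_{n+1}\notin R_{\rho(p_n)}$. Hence $\rho(p_{n+1})<\rho(p_n)$ for all $n$, which is impossible.
\end{proof}

\begin{theorem}\label{t:co}
For a coanalytic ideal, the Nash-Williams, Galvin, semiselective and Fr\'echet properties are equivalent. In particular, there is no coanalytic Nash-Williams tall ideal.
\end{theorem}

\begin{proof}
If $\I$ is coanalytic and Nash-Williams, then so is each positive restriction of $\I$. By Proposition \ref{p:co} and Lemma \ref{l:tall}, none of them is tall. The other implications are in Proposition \ref{p:known}(1).
\end{proof}

\section{Remarks on Galvin ideals}\label{s:gal}

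In this section, we show that without definability assumptions the hierarchy continues beyond the barriers. The two examples answer Questions 4.8, 4.20 and 4.48 of \cite{CDU}.

\subsection{A Nash-Williams non-Galvin tall ideal}

Read each $x\in2^\omega$, through a fixed homeomorphism, as a set $T_x\subseteq[\omega]^{<\omega}$ together with a coloring $\pi_x:[\omega]^{<\omega}\to2$. Let $D$ be the coanalytic set of those $x$ for which $T_x$ is a nonempty well-founded tree under $\sqsubset$ in which every nonterminal node $s$ has all the successors $s\cup\{n\}$, $n\in\omega/s$. Every coloring of a barrier on $\omega$ is coded by some $x\in D$.

\begin{lemma}\label{l:G}
There is an analytic relation $G\subseteq[\omega]^\omega\times2^\omega\times[\omega]^\omega$ such that $G(A,x,H)$ implies $H\subseteq A$, and the following holds. For $x\in D$ and $A\in[\omega]^\omega$, exactly one $H$ satisfies $G(A,x,H)$, and $\pi_x$ is constant on the terminal nodes of $T_x$ contained in this $H$.
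\end{lemma}

\begin{proof}
We repeat the construction of Lemma \ref{l:sel} one node at a time, along the Kleene--Brouwer order $\prec$. Call $\pi:T_x\to2$ \textit{correct} if it agrees with $\pi_x$ on terminal nodes and, for every nonterminal $s$, we have $\pi(s)=0$ exactly when
\[
\{A,E(s,0)\}\cup\{E(t,\pi(t)):t\prec s,\ t\text{ nonterminal}\}
\]
is centered. This is a Borel condition on $(A,x,\pi)$. Let $G(A,x,H)$ say that $H$ is obtained from some correct $\pi$ as in the last paragraph of the proof of Lemma \ref{l:sel}. For $x\in D$, the order $\prec$ well-orders $T_x$ and puts each node after its successors. So there is exactly one correct $\pi$, and by induction the sets $E(s,\pi(s))$ together with $A$ form a centered family. The conclusion follows as in that lemma.
\end{proof}

\begin{theorem}
There is a Nash-Williams tall ideal that is not Galvin.
\end{theorem}

\begin{proof}
For $x\in D$, let $F(A,x)$ be the unique $H$ with $G(A,x,H)$. As in Proposition \ref{p:ex}, condition \eqref{e:split} holds and $\I_F$ is $\B$-Ramsey, now for every $\B$. By \cite[Lemma 4.11]{CDU}, which rests on \cite{GV}, no Galvin ideal contains an analytic tall ideal. So it suffices to find an analytic family $\mathcal A\subseteq\I_F$ of infinite sets such that every infinite set has a subset in $\mathcal A$.

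A \textit{path} is a finite or infinite sequence $B_0=\omega,x_0,B_1,x_1,\dots$ in which $G(\psi(B_j,x_j),x_j,B_{j+1})$ holds at each step. We do not require $x_j\in D$. Let $\mathcal A$ consist of the infinite sets $X$ for which some path satisfies one of the following:
\begin{itemize}
\item[(i)] it ends in $B_n$, and $X=\{B_n\langle\sigma\rangle:\sigma\in\Sigma\}$ for an antichain $\Sigma\subseteq2^{<\omega}$;
\item[(ii)] it ends in $B_n$, and $X\subseteq\psi(B_n,x)$ for some $x\notin D$;
\item[(iii)] it ends in $B_{n+1}$, and $X\subseteq\psi(B_n,x_n)\setminus B_{n+1}$;
\item[(iv)] it is infinite, and $X\subseteq^*B_n$ for all $n$.
\end{itemize}
Since $G$ and the complement of $D$ are analytic, so is $\mathcal A$.

We check that every such $X$ belongs to $\I_F$, using Fact \ref{f:tree}. Suppose first that some $x_j\notin D$, and take the least such $j$. Then $B_j$ is a node of level $j$ and $X\subseteq^*\psi(B_j,x_j)$, so $X$ is almost disjoint from all nodes of level $j+1$. Otherwise, each $B_j$ is a node of level $j$. In cases (i)--(iii), $X$ is almost disjoint from all nodes of level $n+1$. In case (iv), $A_u\subseteq^*X$ would imply that all the nodes $A_{u\cat x}$ are almost contained in the single node $B_{|u|+1}$, which is impossible.

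Finally, suppose that an infinite set $Y$ has no subset in $\mathcal A$, and that $Y\cap A_u$ is infinite. An infinite subset of $2^{<\omega}$ contains an infinite chain or an infinite antichain. So, by (i), some $Y\cap\psi(A_u,x)$ is infinite. By (ii) we have $x\in D$, and by (iii) the set $Y\cap A_{u\cat x}$ is infinite. Starting from $u=\emptyset$, we obtain an infinite path with every $Y\cap B_n$ infinite. An infinite pseudo-intersection of these sets inside $Y$ satisfies (iv), a contradiction.
\end{proof}

\subsection{A Galvin tall ideal with a non-Ramsey Borel set}

A set $\X\subseteq[\omega]^\omega$ is \textit{$\I^+$-Ramsey} if every positive set has a positive subset $H$ such that $[H]^\omega$ is contained in $\X$ or disjoint from $\X$. An ideal is Galvin exactly when all open sets have this property \cite[Proposition 4.7]{CDU}. To treat Borel sets, we enlarge the $\sigma$-algebra $\Sg$.

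Given $\UU\in\omega^*$, say that a property holds for \textit{$\UU$-almost all} $X$ if there are sets $U_m\in\UU$ such that it holds for every infinite $X$ satisfying $X/m\subseteq U_m$ for all but finitely many $m\in X$. Every member of $\UU$ contains such an $X$. Countable conjunctions are allowed, since sequences $(U^k_m)_m$ can be merged into $U_m=\bigcap_{k\leq m}U^k_m$. A set $\X\subseteq[\omega]^\omega$ \textit{represents} $S\subseteq\omega^*$ if, for each $\UU\in\omega^*$, the equivalence $X\in\X\Leftrightarrow\UU\in S$ holds for $\UU$-almost all $X$. Let $\mathsf M$ be the family of subsets of $\omega^*$ represented by Borel sets.

\begin{lemma}\label{l:M}
$\mathsf M$ is a $\sigma$-algebra closed under $\nabla$ and under the Suslin operation.
\end{lemma}

\begin{proof}
Closure under complements and countable unions is immediate. If $U\in\UU$, then $X\subseteq^*U$ for $\UU$-almost all $X$. So, if $\X_n$ represents $S_n$, then $\{X:X\subseteq^*\{n:X\in\X_n\}\}$ represents $\nabla_nS_n$.

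Now let Borel sets $\X_t$ represent $S_t$, for $t\in\omega^{<\omega}$, and let $e_X$ denote the increasing enumeration of $X$. By K\"onig's lemma, the set
\[
\X=\{X:(\exists k\in\omega)(\exists z\in\omega^\omega)(\forall n)(z(n)\leq k+e_X(n)\text{ and }X\in\X_{z\restriction n})\}
\]
is Borel. For $\UU$-almost all $X$, we have $\{t:X\in\X_t\}=\{t:\UU\in S_t\}$. Also, any fixed $z$ is eventually dominated by $e_X$ for $\UU$-almost all $X$, as witnessed by $U_m=\omega/\max_{j\leq m+1}z(j)$. Hence $\X$ represents $\bigcup_z\bigcap_nS_{z\restriction n}$.
\end{proof}

\begin{theorem}
There are a Galvin tall ideal $\I$ and a Borel set $\X\subseteq[\omega]^\omega$ that is not $\I^+$-Ramsey.
\end{theorem}

\begin{proof}
We first select, for $A\in[\omega]^\omega$ and $\FF\subseteq[\omega]^{<\omega}$, an infinite set $F(A,\FF)\subseteq A$ homogeneous for $\FF$. Call a set \textit{free} if none of its subsets belongs to $\FF$. The pairs $(A,\FF)$ such that $A$ has an infinite free subset form an analytic set. On it, we choose such a subset by the Jankov--von Neumann theorem \cite[Theorem 18.1]{Kechris}.

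For the other pairs, consider the tree of all finite sets whose proper initial segments are free subsets of $A$. It is well-founded. Color its terminal nodes by membership in $\FF$, and let $F(A,\FF)$ be the subset of $A$ given by Lemma \ref{l:G}. This set contains a $\subseteq$-minimal member of $\FF$, which is a terminal node. So all terminal nodes contained in $F(A,\FF)$ belong to $\FF$, as required.

The resulting map $F$ is measurable with respect to the $\sigma$-algebra generated by the analytic sets. Identify $\wp([\omega]^{<\omega})$ with $2^\omega$, and let $\I=\I_F$, where now every $x\in2^\omega$ is allowed. Condition \eqref{e:split} is witnessed by $\FF=[Z]^1$. The tall ideal $\I$ is Galvin, since $A_{u\cat\FF}$ is homogeneous for $\FF$.

By Lemma \ref{l:M}, preimages of analytic sets under $\mathsf M$-measurable maps belong to $\mathsf M$. Together with closure under $\nabla$, this shows inductively that the maps $\Phi_n$ of \eqref{e:dec} are $\mathsf M$-measurable. Hence some Borel set $\X$ represents
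\[
S=\{\UU\in\omega^*:\text{the least $n$ with $\Phi_n(\UU)\notin\UU$ exists and is even}\}.
\]
If $\eta(A_u)\in\UU$, then by \eqref{e:dec} and \eqref{e:rec} this least $n$ is $|u|+1$. A positive set $H$ almost contains sets $\eta(A_u)$ with $|u|$ of either parity, so $H^*$ meets both $S$ and its complement. Therefore $[H]^\omega$ meets both $\X$ and its complement.
\end{proof}

To summarize, let $\B_\alpha$ be a uniform barrier of rank $\alpha$. For $1\leq\xi<\zeta<\omega_1$, we have
\[
\text{Galvin}\ \Longrightarrow\ \text{Nash-Williams}\ \Longrightarrow\ \B_{\omega^\zeta}\text{-Ramsey}\ \Longrightarrow\ \B_{\omega^\xi}\text{-Ramsey}\ \Longrightarrow\ \text{Ramsey}.
\]
For arbitrary ideals none of these arrows reverses, for coanalytic ideals only the first one does, and for analytic ideals all of them do.

\end{document}
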